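\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\gotd}{\mathfrak{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title{\bf A short proof of the linearization of analytic diffeomorphisms
of the torus under the weak-Bryuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Argentieri and Corsi that an analytic
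diffeomorphism of the torus with a weak-Bryuno rotation vector is analytically
linearizable if it is close to the rotation. The proof uses a Fourier weight which
imitates the order of vanishing of a power series. It needs one step per dyadic scale
and one composition estimate. Independently, we give a short construction of a
weak-Bryuno vector which is not Bryuno.
\end{abstract}

\section{Introduction and main results}

To conjugate a perturbation of a rotation back to the rotation, one has to divide by
numbers which can be arbitrarily small. Siegel \cite{Sie} and Kolmogorov \cite{Kol}
showed how to handle such small divisors for diophantine frequencies, and Arnold
\cite{Ar} did so for analytic diffeomorphisms of the circle. Bryuno \cite{Bry} replaced
the diophantine condition with the convergence of a series. By the work of Yoccoz
\cite{Y1,Y2}, this condition cannot be weakened in dimension one, either for
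holomorphic germs or for circle diffeomorphisms close to a rotation.

With more frequencies a small divisor has a direction as well as a size. Argentieri and
Corsi \cite{AC} observed that losses of analyticity in different directions need not add
up. This led them to the \emph{weak-Bryuno} condition, and to a linearization theorem
under that condition. The purpose of this paper is to give a simpler proof of their
theorem. No result of \cite{AC} is used.

We first fix the notation. For a vector $v$ we write $|v|$ for the maximum norm and
$|v|_2$ for the Euclidean norm, and $\Sph$ is the Euclidean unit sphere. For $x\in\RR$,
$\|x\|$ is the distance from $x$ to $\ZZ$. We call $\alpha\in\RR^d$ \emph{non resonant}
if $\|\alpha\cdot\ell\|\ne0$ for all $\ell\in\ZZ^d\setminus\{0\}$. The letter $\ell$
always denotes an integer vector.

\begin{definition}\label{bryuno}
A non resonant $\alpha\in\RR^d$ is a \emph{Bryuno vector} if
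\begin{equation}\label{bry}
\sum_{k\ge1}\frac1{2^k}\max_{0<|\ell|\le2^k}\log\frac1{\|\alpha\cdot\ell\|}<\infty .
\end{equation}
\end{definition}

The following is \cite[Definition 1.4]{AC}.\footnote{There the absolute value
$|\beta\cdot\ell|$ is printed as $\|\ell\cdot\beta\|$; its meaning is fixed by Section 2
and Appendix A of \cite{AC}. We write $\sup,\inf$ for $\max,\min$, and we omit a
constant $C$ which does not enter the recursion.}

\begin{definition}\label{weak}
Let $\alpha\in\RR^d$ be non resonant. Given $\gotd>0$, $N\in\NN$ and a summable sequence
$c_n>0$, put $g(n,\ell):=e^{-2^nc_n}$ if $|\ell|\le2^n$ and $g(n,\ell):=1$ if
$2^n<|\ell|\le2^{n+1}$. Start from $\delta_{\beta,N}:=\gotd$ for all $\beta\in\Sph$. For
$n\ge N$, let $\tilde\delta_{\beta,n+1}$ be the largest $t\le\delta_{\beta,n}$ such that
\begin{equation}\label{rec}
\frac{g(n,\ell)}{\|\alpha\cdot\ell\|}\,e^{2\pi t|\beta\cdot\ell|}
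\le\sup_{\beta'\in\Sph}e^{2\pi\delta_{\beta',n}|\beta'\cdot\ell|}
\qquad\text{for all }0<|\ell|\le2^{n+1},
\end{equation}
and let
\[
\delta_{\beta,n+1}:=\inf\big\{\tilde\delta_{\bar\beta,n+1}\,:\,
\bar\beta\in\Sph,\ |\bar\beta-\beta|<e^{-2^nc_n}\big\}.
\]
Then $\alpha$ is a \emph{weak-Bryuno vector} if, for each $\gotd>0$, one can choose $N$
and $\{c_n\}$ so that these numbers are all defined and
$\inf_{\beta,n}\delta_{\beta,n}>0$.
\end{definition}

The two notions differ already in dimension two \cite[Theorem 1.5]{AC}.

\begin{theorem}\label{example}
Some weak-Bryuno vector of $\RR^2$ fails the Bryuno condition \eqref{bry}.
\end{theorem}

We identify maps of $\TT^d=\RR^d/\ZZ^d$ with their lifts and write
$R_\alpha(x):=x+\alpha$. For a function $u$ on $\TT^d$ set
\begin{equation}\label{norm}
\|u\|_\delta:=\sum_{\ell\in\ZZ^d}|\hat u(\ell)|_2\,e^{2\pi\delta|\ell|_2}.
\end{equation}
If this norm is finite, $u$ is analytic on
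$\TT^d_\delta:=\{x+iy:x\in\TT^d,\ |y|_2<\delta\}$. Let $\Diff^\omega(\TT^d_\delta)$ be
the set of orientation preserving diffeomorphisms of $\TT^d$ which extend analytically
to $\TT^d_\delta$. We say that $f$ \emph{has rotation vector $\alpha$} if
$f^m(x)/m\to\alpha$ for at least one $x\in\RR^d$. The main result is the following.

\begin{theorem}\label{main}
Let $\alpha\in\RR^d$ be a weak-Bryuno vector and let $0<\delta'<\delta$. There are
$\epsilon_0,C>0$, depending only on $\alpha,\delta,\delta'$, with the following
property. If $u:\TT^d\to\RR^d$ satisfies $\|u\|_\delta<\epsilon_0$ and $f=R_\alpha+u$
has rotation vector $\alpha$, then there is $H\in\Diff^\omega(\TT^d_{\delta'})$ with
\[
H^{-1}\circ f\circ H=R_\alpha,\qquad \|H-\id\|_{\delta'}\le C\|u\|_\delta .
\]
\end{theorem}

\begin{remark}
Take $\delta'=\delta/2$ and $\epsilon=\min\{\epsilon_0,C^{-2}\}$. Then
$\|f-R_\alpha\|_\delta<\epsilon$ gives $\|H-\id\|_{\delta/2}<\sqrt\epsilon$, which is
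\cite[Theorem 1.8]{AC}. There the rotation vector is prescribed modulo $\ZZ^d$, which
makes no difference when $\sup|u|<1/2$. The choice of the norm on the coefficients
$\hat u(\ell)$ affects only $\epsilon_0$ and $C$.\footnote{Our strip is the Euclidean
one, which is the one controlled by the norm \eqref{norm} and used in
\cite[Section 4]{AC}. The strip $|y|<\delta$ written in \cite[Definition 1.1]{AC}
corresponds to having $|\ell|_1=\sum_i|\ell_i|$ in the exponent of \eqref{norm}. Theorem
\ref{main} holds for that strip and norm too: replace $|\ell|_2$ with $|\ell|_1$
throughout Section \ref{kam}.}
\end{remark}

We now comment on the proof and on its sources.

\medskip\noindent
{\bf The idea of the proof.}
All we retain from Definition \ref{weak} is a decreasing sequence of seminorms $p_n$
such that the divisors with $|\ell|\le2^{n+1}$ cost the passage from the weight
$e^{2\pi p_n(\ell)}$ to $e^{2\pi p_{n+1}(\ell)}$, and a further factor $e^{2^nc_n}$. At
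step $n$ we measure the error with the weight
\[
\exp 2\pi\big(p_n(\ell)+s\max\{|\ell|_2,2^n\}\big).
\]
A function bounded in this norm behaves like a power series in $e^{2\pi s}$ vanishing to
order $2^n$. Lowering $s$ by about $c_n$ absorbs the factor $e^{2^nc_n}$. Products, and
the modes beyond $2^{n+1}$, vanish to order $2^{n+1}$. Apart from its mean, which is
controlled by the rotation vector, the new error consists of such terms only.

\medskip\noindent
{\bf Comparison with the original proof.}
The scheme of \cite{AC} works on a union of slices of the complex torus. It follows how
the conjugacies move the slices, estimates Fourier tails slice by slice, expands the
inverse of each conjugacy in a series, and controls low and high modes separately by a
two-step recursion. Here the iteration takes place on the real torus, and it propagates
one number, which is divided by $4$ at each step.

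\medskip\noindent
{\bf Related work.}
Direction dependent Fourier weights and their algebra property come from \cite{AC}, as
does the idea of making the resonances rotate in Theorem \ref{example}. Doubling the
order of vanishing at each step is Bryuno's method for power series \cite{Bry}; see
Bernard \cite{Be} for a short account. Counting high Fourier modes as terms of high
order is a device of classical perturbation theory, see for instance \cite{GL}. The
weight above is a way of putting these two ideas into a norm. Controlling the mean by
the rotation vector is also classical \cite{Ar,He}. For vector fields under the Bryuno
condition there is a very short proof by P\"oschel \cite{Po}, after R\"ussmann
\cite{Ru}, which likewise uses weighted Fourier norms and geometric convergence; another
approach is in \cite{CLGMM}. P\"oschel's scheme may take many steps within one dyadic
scale, whereas Definition \ref{weak} allows the loss $p_n-p_{n+1}$ only once.

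\medskip
In Section \ref{semi} we restate the weak-Bryuno condition in terms of seminorms.
Section \ref{constr} contains the proof of Theorem \ref{example} and Section \ref{kam}
that of Theorem \ref{main}. The whole proof of Theorem \ref{main} consists of Lemma
\ref{direct} and Section \ref{kam}, which can be read without the rest.

\section{A characterization of weak-Bryuno vectors}\label{semi}

\begin{definition}\label{defS}
A non resonant $\alpha\in\RR^d$ satisfies \emph{condition} (S) if for each $\gotd>0$
there are $N\in\NN$, a summable sequence $c_n>0$ and seminorms
$\gotd|\cdot|_2\ge p_N\ge p_{N+1}\ge\cdots$ on $\RR^d$ such that
\begin{equation}\label{S}
\frac{e^{2\pi p_{n+1}(\ell)}}{\|\alpha\cdot\ell\|}\le e^{2^nc_n}\,e^{2\pi p_n(\ell)}
\qquad\text{for all }n\ge N,\quad 0<|\ell|\le2^{n+1}.
\end{equation}
\end{definition}

Note that \eqref{S} remains true if $N$ or the $c_n$ are increased.

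\begin{lemma}\label{direct}
A weak-Bryuno vector satisfies {\rm(S)}.
\end{lemma}

\begin{proof}
Set $p_n(\xi):=\sup_{\beta\in\Sph}\delta_{\beta,n}|\beta\cdot\xi|$. Since
$0<\delta_{\beta,n+1}\le\tilde\delta_{\beta,n+1}\le\delta_{\beta,n}\le\gotd$, these are
decreasing seminorms bounded by $\gotd|\cdot|_2$, and \eqref{rec} holds with
$t=\delta_{\beta,n+1}$. Taking the supremum over $\beta$ and using
$g(n,\ell)\ge e^{-2^nc_n}$ we get \eqref{S}.
\end{proof}

The converse is needed only for Theorem \ref{example}.

\begin{lemma}\label{converse}
A vector satisfying {\rm(S)} is weak-Bryuno.
\end{lemma}

\begin{proof}
Given $\gotd$, take $N,c_n,p_n$ from (S) with $\gotd/2$ in place of $\gotd$. Adding
$n2^{-n}$ to $c_n$, we may assume $e^{-2^nc_n}\le2^{-n}$. Put $r_N:=\gotd/2$ and
$r_{n+1}:=r_n-c_n-\gotd\sqrt d\,2^{-n}$, with $N$ so large that $r_n\ge\gotd/4$ for all
$n$. The set
\[
B_n:=\{y\in\RR^d:\ |y\cdot\xi|\le p_n(\xi)+r_n|\xi|_2\ \text{ for all }\xi\in\RR^d\}
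\]
lies between the Euclidean balls of radii $\gotd/4$ and $\gotd$. So it suffices to prove
that $t\ge0$ and $t\beta\in B_n$ imply $t\le\delta_{\beta,n}$.

This is clear for $n=N$; assume it for some $n$. By the Hahn--Banach theorem
$\max_{y\in B_n}|y\cdot\ell|=p_n(\ell)+r_n|\ell|_2$, so the right hand side of
\eqref{rec} is at least $e^{2\pi(p_n(\ell)+r_n|\ell|_2)}$. Let $t\ge0$,
$t\beta\in B_{n+1}$ and $|\bar\beta-\beta|<e^{-2^nc_n}$. Then
$|t\bar\beta-t\beta|_2\le\gotd\sqrt d\,2^{-n}$, whence
\[
t|\bar\beta\cdot\xi|\le p_{n+1}(\xi)+(r_n-c_n)|\xi|_2\qquad\text{for all }\xi .
\]
In particular $t\bar\beta\in B_n$, so $t\le\delta_{\bar\beta,n}$. Moreover
$g(n,\ell)e^{-2\pi c_n|\ell|_2}\le e^{-2^nc_n}$, so by \eqref{S} the pair $t,\bar\beta$
satisfies \eqref{rec}. Hence $\tilde\delta_{\bar\beta,n+1}$ is defined and is at least
$t$. Taking the infimum over $\bar\beta$ gives $t\le\delta_{\beta,n+1}$.
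\end{proof}

\section{Construction of a non-Bryuno example}\label{constr}

We construct $\alpha\in\RR^2$ with a sparse sequence of almost resonant vectors $\nu_j$,
of prescribed sizes $Q_j$ and directions $\beta_j$. Fix a large number $Q$ and set
\[
Q_0:=1,\quad Q_1:=Q,\quad Q_2:=Q^2,\quad Q_{j+2}:=e^{Q_j/j}\ \ (j\ge1),
\]
and $\beta_j:=(\cos(\pi\sqrt2\,j),\sin(\pi\sqrt2\,j))$. We have $Q_{j+1}\ge Q_j^2$ for
all $j$, because this holds for $j\le2$ and passes from $j\ge1$ to $j+2$.

\begin{lemma}\label{divisors}
There are $\alpha\in\RR^2$ and $\nu_j\in\ZZ^2$ such that, for all $j\ge1$,
\begin{enumerate}
\item $|\nu_j-Q_j\beta_j|_2\le4\sqrt{Q_j}$ and $\|\alpha\cdot\nu_j\|\le Q_{j+2}^{-1}$;
\item if $0<|\ell|_2<Q_{j+1}/4$, then $\|\alpha\cdot\ell\|\ge Q_{j+1}^{-2}$ when
$\ell\notin\ZZ\nu_j$, and $\|\alpha\cdot\ell\|\ge Q_{j+2}^{-2}$ when $\ell\in\ZZ\nu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
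We define affine functions $L_j(x)=\nu_j\cdot x+m_j$ with integer coefficients, as in a
multidimensional continued fraction:
\[
L_{-2}:=1,\quad L_{-1}:=x_2,\quad L_0:=x_1,\qquad L_j:=L_{j-3}+a_jL_{j-2}+b_jL_{j-1}.
\]
If $\nu_{j-2},\nu_{j-1}$ are independent, rounding gives $a_j,b_j\in\ZZ$ with
$|\nu_j-Q_j\beta_j|_2\le|\nu_{j-2}|_2+|\nu_{j-1}|_2$. Put
$D_j:=|\det(\nu_j,\nu_{j+1})|$. We have $\nu_0=\beta_0$ and
$|\det(\beta_j,\beta_{j+1})|=|\sin\pi\sqrt2|=0.96\ldots$, so for $Q$ large induction
gives, for $j\ge1$,
\[
|\nu_j-Q_j\beta_j|_2\le4Q_{j-1}\le4\sqrt{Q_j},\qquad |\nu_j|_2\le2Q_j,\qquad
\frac12\le\frac{D_{j-1}}{Q_{j-1}Q_j}\le1 .
\]
In particular the construction never stops.

Any three consecutive $L_j$ form a basis of the group of affine functions with integer
coefficients. Hence, for every $z$, the matrix with rows $(\nu_i,L_i(z))$,
$i=j-1,j,j+1$, has determinant $\pm1$. If $z_j$ is the common zero of $L_j$ and
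$L_{j+1}$, this gives $|L_{j-1}(z_j)|=1/D_j$. The vector $z_{j+1}-z_j$ is orthogonal to
$\nu_{j+1}$, and its scalar product with $\nu_j$ is $L_j(z_{j+1})=\pm1/D_{j+1}$.
Therefore
\[
|z_{j+1}-z_j|_2=\frac{|\nu_{j+1}|_2}{D_jD_{j+1}}\le\frac4{D_jQ_{j+2}} .
\]
So $z_j$ converges to some $\alpha$, with $|\alpha-z_j|_2\le8/(D_jQ_{j+2})$, and
\begin{equation}\label{close}
|\ell\cdot(\alpha-z_j)|\le\frac1{2D_j}\qquad\text{for }|\ell|_2\le Q_{j+1}.
\end{equation}
Using \eqref{close} at the index $j+1$ we get
$|L_j(\alpha)|\le3/(2D_{j+1})\le Q_{j+2}^{-1}$, which completes item 1.

Now let $|\ell|_2<Q_{j+1}/4$, $\ell\notin\ZZ\nu_j$ and $m\in\ZZ$. Write
$\ell\cdot x+m=k_1L_{j-1}+k_2L_j+k_3L_{j+1}$ with $k_i\in\ZZ$. If $k_1=0$, then
$k_3\ne0$ and $D_j\le|\det(\nu_j,\ell)|<Q_jQ_{j+1}/2$, which is false. Thus
$|\ell\cdot z_j+m|\ge1/D_j$, and \eqref{close} gives
$\|\alpha\cdot\ell\|\ge1/(2D_j)\ge Q_{j+1}^{-2}$. Finally, a non zero multiple of
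$\nu_j$ is not in $\ZZ\nu_{j+1}$, so this bound applies to it at the index $j+1$.
\end{proof}

Next we introduce the decreasing sequence of seminorms
\[
P_j(\xi):=\sup_{i\ge j}\ i^{-1/6}|\beta_i\cdot\xi|\ \le\ j^{-1/6}|\xi|_2 .
\]

\begin{lemma}\label{gap}
There is $\kappa>0$ such that $P_j(\nu_j)-P_{j+1}(\nu_j)\ge\kappa j^{-5/6}Q_j$ for all
large $j$.
\end{lemma}

\begin{proof}
We have $P_j(\beta_j)=j^{-1/6}$ and
\[
P_{j+1}(\beta_j)=j^{-1/6}\,\sup_{k\ge1}\ (1+k/j)^{-1/6}\,|\cos(\pi\sqrt2\,k)| .
\]
For a small absolute constant $\kappa$, one of the two factors in the supremum is at
most $1-2\kappa j^{-2/3}$. It is the first if $k\ge j^{1/3}$, and the second if
$k<j^{1/3}$, because $\|\sqrt2\,k\|\ge1/(4k)$. Hence
$(P_j-P_{j+1})(Q_j\beta_j)\ge2\kappa j^{-5/6}Q_j$. Replacing $Q_j\beta_j$ with $\nu_j$
changes the left hand side by at most $8\sqrt{Q_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
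The vector $\alpha$ of Lemma \ref{divisors} is non resonant by item 2. By item 1, the
term of \eqref{bry} with $2Q_j\le2^k<4Q_j$ is at least $1/(4j)$, so $\alpha$ is not a
Bryuno vector. By Lemma \ref{converse} it remains to check (S).

Split the large integers into the intervals $I_j:=\{n:Q_j\le2^{n+4}<Q_{j+1}\}$. The
initial part $I_j':=\{n\in I_j:2^n<jQ_j\}$ has $M_j$ elements, with
$1\le M_j\le5+\log_2j$. Let $p_n:=P_j$ at the first element of $I_j$, and set
\[
\begin{aligned}
p_{n+1}&:=p_n-(P_j-P_{j+1})/M_j,\quad & c_n&:=2^{1-n}\log Q_{j+1}\quad
&&\text{for }n\in I_j',\\
p_{n+1}&:=p_n, & c_n&:=2^{1-n}\log Q_{j+2} &&\text{for }n\in I_j\setminus I_j'.
\end{aligned}
\]
For $n\in I_j$, $p_n$ is a convex combination of $P_j$ and $P_{j+1}$. So the $p_n$ are
decreasing seminorms, eventually smaller than any given $\gotd|\cdot|_2$. Since
$\log Q_{j+1}\le\sqrt{Q_j}$ and $\log Q_{j+2}=Q_j/j$, we have
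$\sum_{n\in I_j}c_n\le64Q_j^{-1/2}+4j^{-2}$, so $\{c_n\}$ is summable.

Let $n\in I_j$ and $0<|\ell|\le2^{n+1}$, so that $|\ell|_2<Q_{j+1}/4$. Item 2 of Lemma
\ref{divisors} gives $\|\alpha\cdot\ell\|^{-1}\le e^{2^nc_n}$, unless $n\in I'_j$ and
$\ell\in\ZZ\nu_j$. In that case, for $j$ large, Lemma \ref{gap} gives
\[
p_n(\ell)-p_{n+1}(\ell)\ge\frac{\kappa j^{-5/6}Q_j}{5+\log_2j}\ge\frac{2Q_j}j
\ge\log\frac1{\|\alpha\cdot\ell\|}.
\]
Thus \eqref{S} holds for all large $n$.
\end{proof}

\section{The KAM scheme}\label{kam}

\begin{definition}
For a seminorm $p$ on $\RR^d$, numbers $s,K\ge0$, and a scalar or vector valued function
$u$ on $\TT^d$, set
\[
\|u\|_{p,s,K}:=\sum_{\ell\in\ZZ^d}|\hat u(\ell)|_2\,
e^{2\pi\left(p(\ell)+s\max\{|\ell|_2,K\}\right)} .
\]
\end{definition}

This is a complete norm which dominates the supremum norm. It is invariant under
translations and non-decreasing in $p$, $s$ and $K$, and $\|u\|_{0,s,0}=\|u\|_s$.

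\begin{lemma}\label{basic}
For $\sigma\ge0$ and scalar $\phi$ one has
\begin{enumerate}
\item[\rm(a)] $\|u\|_{p,s,K}\le e^{-2\pi\sigma K}\|u\|_{p,s+\sigma,K}$;
\item[\rm(b)] $\|u\|_{p,s,2K}=\|u\|_{p,s,K}$ if $\hat u(\ell)=0$ for $|\ell|_2\le2K$;
\item[\rm(c)] $\|\phi u\|_{p,s,K}\le\|\phi u\|_{p,s,2K}\le\|\phi\|_{p,s,K}\|u\|_{p,s,K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (a) and (b) hold term by term. Item (c) follows from
$p(\ell+\ell')\le p(\ell)+p(\ell')$ and
$\max\{|\ell+\ell'|_2,2K\}\le\max\{|\ell|_2,K\}+\max\{|\ell'|_2,K\}$.
\end{proof}

The next lemma is the only estimate on compositions that we need. Note the $2K$ on the
left hand side.

\begin{lemma}\label{comp}
Let $\sigma>0$ and let $a,b:\TT^d\to\RR^d$ satisfy
$\|a\|_{p,s,K},\|b\|_{p,s,K}\le\sigma$. Then
\[
\|u\circ(\id+a)-u\circ(\id+b)\|_{p,s,2K}
\le\sigma^{-1}\|u\|_{p,s+2\sigma,K}\,\|a-b\|_{p,s,K}.
\]
\end{lemma}

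\begin{proof}
Write $\|\cdot\|_*:=\|\cdot\|_{p,s,K}$. The function to be estimated is
\[
\sum_\ell\hat u(\ell)\,e_\ell\,(e^{A_\ell}-e^{B_\ell}),\qquad
e_\ell(x):=e^{2\pi i\ell\cdot x},\quad A_\ell:=2\pi i\ell\cdot a,\quad
B_\ell:=2\pi i\ell\cdot b .
\]
Both $\|A_\ell\|_*$ and $\|B_\ell\|_*$ are at most $r:=2\pi\sigma|\ell|_2$. By (c),
$\|A_\ell^m-B_\ell^m\|_*\le mr^{m-1}\|A_\ell-B_\ell\|_*$ for $m\ge1$. Summing the
exponential series and using $re^r\le e^{2r}$ we get
\[
\|e^{A_\ell}-e^{B_\ell}\|_*\le e^r\|A_\ell-B_\ell\|_*
\le re^r\sigma^{-1}\|a-b\|_*\le e^{4\pi\sigma|\ell|_2}\sigma^{-1}\|a-b\|_* .
\]
Now apply the second inequality of (c) to each term of the sum, and note that
$\sum_\ell|\hat u(\ell)|_2\|e_\ell\|_*e^{4\pi\sigma|\ell|_2}\le\|u\|_{p,s+2\sigma,K}$.
\end{proof}

\begin{lemma}\label{mean}
If $R_\alpha+v$ has rotation vector $\alpha$, then
$\|v\|_{p,s,K}\le2\|v-\lambda\|_{p,s,K}$ for every constant $\lambda\in\RR^d$.
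\end{lemma}

\begin{proof}
Along some orbit of $R_\alpha+v$ the Birkhoff averages of $v$ tend to $0$, so those of
$v-\hat v(0)$ tend to $-\hat v(0)$. Hence
$|\hat v(0)|_2\le\sup|v-\hat v(0)|_2\le\sum_{\ell\ne0}|\hat v(\ell)|_2$. The weight is
smallest at $\ell=0$, so the term $\ell=0$ of $\|v\|_{p,s,K}$ is at most the sum of the
other terms. That sum is at most $\|v-\lambda\|_{p,s,K}$.
\end{proof}

From now on $\alpha,\delta,\delta'$ are as in Theorem \ref{main}. Let $N,c_n,p_n$ be
given by Lemma \ref{direct} for $\gotd:=(\delta-\delta')/2$, and put
$\sigma_n:=c_n+2^{-n}$. Increase $N$ so that $3\sum_{n\ge N}\sigma_n\le\gotd$, and set
\[
s_N:=\delta-\gotd,\qquad s_{n+1}:=s_n-3\sigma_n,\qquad
\|u\|_{(n)}:=\|u\|_{p_n,s_n,2^n}.
\]
Then $s_n\ge\delta'$ for all $n\ge N$. The KAM step reads as follows.

\begin{proposition}\label{step}
Let $n\ge N$ and $u:\TT^d\to\RR^d$. Suppose that $R_\alpha+u$ has rotation vector
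$\alpha$ and that $\eta:=\|u\|_{(n)}\le2^{-n}$. Then there are $h,v:\TT^d\to\RR^d$ such
that
\begin{equation}\label{conj}
(R_\alpha+u)\circ(\id+h)=(\id+h)\circ(R_\alpha+v),
\end{equation}
the map $R_\alpha+v$ has rotation vector $\alpha$, and
\[
\|h\|_{s_{n+1}}\le\eta,\qquad\|v\|_{(n+1)}\le\eta/4 .
\]
\end{proposition}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu:=2^Ne^{2\pi\delta2^N}\|u\|_\delta$, and choose $\epsilon_0$ so that
$\|u\|_\delta<\epsilon_0$ implies $4\mu<\min\{1,\delta'\}$. Since
$p_N(\ell)+s_N\max\{|\ell|_2,2^N\}\le\delta|\ell|_2+\delta2^N$, we have
$\|u\|_{(N)}\le2^{-N}\mu$. So we can iterate Proposition \ref{step} starting from
$u_N:=u$. Calling $h_n,u_{n+1}$ the functions $h,v$ obtained from $u_n$, we have
\[
\|h_n\|_{s_{n+1}}\le\|u_n\|_{(n)}\le2^{-n}\,2^{N-n}\mu .
\]
Set $H_N:=\id$, $H_{n+1}:=H_n\circ(\id+h_n)$ and $k_n:=H_n-\id$. Then
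\[
f\circ H_n=H_n\circ(R_\alpha+u_n),\qquad
k_{n+1}-k_n=h_n+\big[k_n\circ(\id+h_n)-k_n\big].
\]
As long as $\|k_n\|_{s_n}\le1$, Lemma \ref{comp} with $p=0$, $K=0$, $b=0$ and
$\sigma=2^{-n}$ gives
\[
\|k_{n+1}-k_n\|_{s_{n+1}}\le(1+2^n)\|h_n\|_{s_{n+1}}\le2\cdot2^{N-n}\mu .
\]
These bounds sum to $4\mu<1$, so by induction they hold for all $n\ge N$. Hence $k_n$
converges in $\|\cdot\|_{\delta'}$ to some $k$ with
$\|k\|_{\delta'}\le4\mu=:C\|u\|_\delta$. As $u_n\to0$ uniformly, $H:=\id+k$ satisfies
$f\circ H=H\circ R_\alpha$. Finally, on $\RR^d$ the operator norm of $Dk$ is at most
$\sum_\ell2\pi|\ell|_2|\hat k(\ell)|_2\le\|k\|_{\delta'}/\delta'<1$, so $H$ is an
orientation preserving diffeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Write $K=2^n$, $\sigma=\sigma_n$, $p=p_{n+1}$ and $s=s_{n+1}$, so that $s_n=s+3\sigma$
and $\eta\le\sigma$. Split $u=\hat u(0)+\mathcal Tu+\mathcal Ru$, where $\mathcal Tu$
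contains the modes $0<|\ell|_2\le2K$ and $\mathcal Ru$ the modes $|\ell|_2>2K$. The real
functions
\[
h(x):=\sum_{0<|\ell|_2\le2K}\frac{\hat u(\ell)}{e^{2\pi i\alpha\cdot\ell}-1}\,
e^{2\pi i\ell\cdot x},\qquad h_\alpha:=h\circ R_\alpha
\]
satisfy $h_\alpha-h=\mathcal Tu$. By \eqref{S} and $|e^{2\pi it}-1|\ge\|t\|$ we have
$\|h\|_{p,s+3\sigma,K}\le e^{Kc_n}\eta$, and clearly $\|u\|_{p,s+3\sigma,K}\le\eta$.
Since $e^{-2\pi\sigma K}\le e^{-2\pi}e^{-Kc_n}$, Lemma \ref{basic}(a) yields
\begin{equation}\label{small}
\|u\|_{p,s+2\sigma,K}\le\frac\eta{24},\qquad
\|h_\alpha\|_{p,s+2\sigma,K}=\|h\|_{p,s+2\sigma,K}\le\frac\eta{24}.
\end{equation}
In particular $\|h\|_s\le\|h\|_{p,s,K}\le\eta\le\sigma$.

Equation \eqref{conj} says that $v=h+u\circ(\id+h)-h_\alpha\circ(\id+v)$, that is,
\[
v=\Psi(v):=\hat u(0)+\mathcal Ru+\big[u\circ(\id+h)-u\big]
-\big[h_\alpha\circ(\id+v)-h_\alpha\big].
\]
Consider the closed ball of the $v:\TT^d\to\RR^d$ with $\|v\|_{p,s,K}\le\sigma$. On this
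ball, by Lemma \ref{comp} with $b=0$ and \eqref{small}, each square bracket has
$\|\cdot\|_{p,s,2K}$-norm at most $\eta/24$. Hence
$\|\Psi(v)\|_{p,s,K}\le\eta/8\le\sigma$. By Lemma \ref{comp} again, $\Psi$ has Lipschitz
constant at most $\eta/(24\sigma)<1$ on the ball. So it has a fixed point $v$. By Lemma
\ref{basic}(b) also $\|\mathcal Ru\|_{p,s,2K}\le\eta/24$, and therefore
\[
\|v-\hat u(0)\|_{p,s,2K}\le\eta/8 .
\]
As $h$ is continuous and bounded, $\id+h$ maps $\RR^d$ onto itself. By \eqref{conj},
each orbit of $R_\alpha+u$ then stays at bounded distance from an orbit of $R_\alpha+v$,
so $R_\alpha+v$ has rotation vector $\alpha$. Lemma \ref{mean} now gives
$\|v\|_{(n+1)}=\|v\|_{p,s,2K}\le\eta/4$.
\end{proof}

\end{document}
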